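\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\GG}{\mathbb G}
\newcommand{\gen}{\mathscr A}
\newcommand{\e}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Ncond}{\textnormal{\textsc{Ncond}}}
\newcommand{\Unif}{\textnormal{\textsc{u}}}
\newcommand{\MS}{\textnormal{\textsc{ms}}}

\title{On the Maximality of Priority Policies in Matching Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

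\begin{document}
\maketitle

\begin{abstract}
In a matching queue, items arrive at the nodes of a graph and leave in pairs
along its edges. A matching policy is maximal if it is stable for all arrival
rates that satisfy the natural necessary condition, \Ncond. Moyal and Perry
conjectured that the only connected non-bipartite graphs on which every
admissible policy is maximal are the complete multipartite ones, and proved this
outside a class of graphs with long induced odd cycles. We prove the conjecture.
More generally, we determine all maximal priority policies, deterministic or
randomized, on every connected non-bipartite graph. Call $s$ a rival of $a$ if
these nodes are distinct and non-adjacent, and some common neighbor may rank $s$
ahead of $a$. The policy is maximal if and only if, for every node $a$, no two
rivals of $a$ (possibly equal) are joined by an odd walk avoiding $a$ and its
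neighbors. When this test fails, there is an open set of rates within \Ncond\ on
which the queue is transient under every policy that follows the given one with
a prescribed positive probability.
\end{abstract}

\section{Introduction}

In a matching queue, items of finitely many classes arrive at the nodes of a
graph $G$ according to independent Poisson processes. An item that finds a
waiting item at an adjacent node leaves with it at once, and otherwise it waits.
When several adjacent queues are occupied, a \emph{matching policy} picks one of
them. No policy can be stable unless each independent set receives less traffic
than its neighborhood. This condition is known as \Ncond, and a policy is
\emph{maximal} if it is stable whenever \Ncond\ holds. This paper determines the
graphs on which all policies are maximal and, on each graph, the priority
policies that are maximal.

\paragraph{Maximal policies in the literature.}
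The model on a general graph is due to Mairesse and Moyal \cite{MM}, following
work on bipartite models with paired arrivals \cite{CKW,BGM}. Several policies
are maximal on every connected non-bipartite graph: match-the-longest \cite{MM},
first-come-first-matched \cite{MBM}, and generalized max-weight policies
\cite{JMRS}. Comte, Mathieu, Varma and Bu\v{s}i\'c \cite{CMVB} describe \Ncond\
through positive flows on the edges, and stabilizability has recently been
characterized on hypergraphs as well \cite{Mat,NB}.

The policies just listed use queue lengths or the order of arrivals. A priority
policy only needs to know which queues are empty, but it need not be maximal.
Bu\v{s}i\'c, Gupta and Mairesse \cite{BGM} showed this on one graph in the
bipartite model, where match-the-shortest fails too, and an example on four nodes
appears in \cite{MM}. On the other hand, \cite{MM} shows that all policies are
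maximal on non-bipartite \emph{separable} (that is, complete multipartite)
graphs.

The work closest to ours is that of Moyal and Perry \cite{MP}. Let
$\mathscr G_7$ be the class of connected graphs that induce an odd cycle of
length at least $7$, but induce neither a $5$-cycle nor the \emph{pendant graph}
(a triangle with one pendant edge). They proved that a connected graph outside
$\mathscr G_7$ that is neither bipartite nor separable carries a non-maximal
priority policy, and that the uniform policy is not maximal on it
\cite[Theorem 3 and Proposition 7]{MP}. Their method needs the stationary law of
an auxiliary Markov chain, which is explicit for the pendant graph and the
$5$-cycle. They conjectured that the exclusion of $\mathscr G_7$ from their main
theorem is unnecessary \cite[Conjecture 1]{MP}. To our knowledge this has
remained open.

In the positive direction, Kerimov, Ashlagi and Gurvich \cite{KAG} constructed
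stable priorities on trees in which one class may be discarded. Kerimov, Qian,
Yang and Yu \cite{KQYY} treat graphs consisting of one odd cycle with trees
attached. In our terms, they prove that the rule ``children first, then
clockwise'' is maximal on those graphs, and they also obtain regret bounds of
optimal order.

\paragraph{Contribution.}
Theorem \ref{thm:graphs} proves the conjecture of Moyal and Perry, and shows that
the uniform policy and match-the-shortest each fail on every non-separable graph.
Theorem \ref{thm:main} goes from graphs to individual policies: it gives a
necessary and sufficient condition for a possibly randomized priority policy on
an arbitrary connected non-bipartite graph to be maximal. The condition is
combinatorial, involves one node at a time, and can be checked in polynomial
time. Both directions extend to policies that depend on queue lengths.

\paragraph{Stability and instability via drift conditions.}
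Our stability proof uses fluid limits, in the manner of Rybko and Stolyar
\cite{RS} and Dai \cite{Dai}. The linear forms that it tracks are those behind
\Ncond\ in \cite{MM}; on trees they are alternating sums like those of
\cite{KAG,KQYY}. For instability we take two ideas from \cite{MP}: saturate one
node and study the queues outside its neighborhood, and pass from an induced
subgraph to the whole graph by giving the other nodes small rates. We avoid the
stationary law of those queues by building a Lyapunov function from a supporting
hyperplane of the cone of edge flows, the object underlying \cite{CMVB}. The
passage from drift inequalities to recurrence or transience is classical
\cite{FMM}, and we include the short arguments.

\paragraph{Organization of the paper.}
Section \ref{sec:model} fixes the model and Section \ref{sec:main} states the two
theorems. Sections \ref{sec:fluid} and \ref{sec:unstable} give a stability
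criterion and an instability criterion. Section \ref{sec:proof} shows that no
case falls between them and proves the theorems. Section \ref{sec:examples}
treats particular graphs, and Section \ref{sec:summary} lists open questions.

\section{The Model}\label{sec:model}

\subsection{Basic Terms and Notation}

Throughout, $G=(\cV,\cE)$ is a finite, simple, connected graph with at least two
nodes, and $u\sim v$ means that $u$ and $v$ are adjacent. Independent sets are
non-empty by convention. For $A\subset\cV$, let $\cE(A)$ be the set of nodes with
a neighbor in $A$, let $G[A]$ be the induced subgraph, and put
\[
\cS(A):=\cV\setminus\bigl(A\cup\cE(A)\bigr).
\]
We drop the braces when $A$ is a singleton. A walk may repeat nodes and edges. It
is even or odd according to its number of steps, which may be zero, and it is
\emph{within} a set if all its nodes lie in that set.

We write $\e_v$ for the unit vectors of $\mathbb R^{\cV}$, $\ind_A$ for the
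indicator vector of $A$, $x_A$ for the restriction of $x$ to $A$, and
$\|\cdot\|$ for the $1$-norm. For $y\in\mathbb R^{\cV}$, let
$f_y(q):=\langle y,q\rangle$.

\subsection{Matching Queues}

Items of class $u\in\cV$ arrive at rate $\lambda_u>0$. Put
$\bar\lambda_A:=\sum_{u\in A}\lambda_u$ and $\bar\lambda:=\bar\lambda_{\cV}$. The
vector of queue lengths takes values in
\[
\GG:=\{q\in\mathbb Z_+^{\cV}: q_uq_v=0\text{ whenever }u\sim v\}.
\]
In state $q$, the classes available to $u$ form the set
$\cU_u(q):=\{v\in\cE(u):q_v>0\}$. An \emph{admissible policy} $\Phi$ specifies a
probability distribution $\Phi_u(\cdot\,|\,q)$ on $\cU_u(q)$ whenever this set is
non-empty. An arriving class-$u$ item then removes an item of class $v$ with
probability $\Phi_u(v\,|\,q)$. If $\cU_u(q)=\emptyset$, it joins its own queue.
We set $\Phi_u(v\,|\,q)=0$ for $v\notin\cU_u(q)$.

The queue process $Q$ of the matching queue $(G,\lambda,\Phi)$ is the Markov
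chain with generator
\begin{equation}\label{eq:gen}
\gen f(q)=\sum_{u:\,\cU_u(q)=\emptyset}\lambda_u\bigl(f(q+\e_u)-f(q)\bigr)
+\sum_{u,v}\lambda_u\Phi_u(v\,|\,q)\bigl(f(q-\e_v)-f(q)\bigr).
\end{equation}
We also use this formula when some rates are zero. Writing
$-y_v=y_u-(y_u+y_v)$ gives the identity
\begin{equation}\label{eq:linear}
\gen f_y(q)=\langle y,\lambda\rangle
-\sum_{u,v}\lambda_u\Phi_u(v\,|\,q)\,(y_u+y_v).
\end{equation}

Every state communicates with $0$, so $Q$ is irreducible. The matching queue is
\emph{stable} if $Q$ is positive recurrent. Let $X(k)$ be the state after $k$
arrivals. The expected increment of $f(X)$ in one step from $q$ is
$\gen f(q)/\bar\lambda$. All holding rates of $Q$ equal $\bar\lambda$, so $X$ is
positive recurrent, or transient, exactly when $Q$ is. Our results therefore hold
equally for $X$, which is the discrete-time model of \cite{MM}.

A \emph{randomized priority policy} assigns to each node $u$ a probability
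distribution $\nu_u$ on the linear orders of $\cE(u)$. Each class-$u$ arrival
independently draws an order from $\nu_u$ and takes the first available class. If
all the $\nu_u$ are point masses, this is a \emph{priority policy}. If they are
all uniform, it is the \emph{uniform policy} \Unif, which picks an available
class uniformly. \emph{Match-the-shortest}, \MS, picks an available class with
the fewest waiting items; we fix any admissible rule for breaking ties.

\subsection{The Condition \Ncond}

Let $\Ncond(G)$ be the open set of positive vectors $\lambda$ such that
$\bar\lambda_I<\bar\lambda_{\cE(I)}$ for every independent set $I$. Stability
implies $\lambda\in\Ncond(G)$, and $\Ncond(G)$ is empty exactly when $G$ is
bipartite \cite{MM}. As in \cite{MP}, an admissible policy $\Phi$ is
\emph{maximal} if $(G,\lambda,\Phi)$ is stable for all $\lambda\in\Ncond(G)$, and
$G$ is \emph{matching-stable} if $\Ncond(G)\neq\emptyset$ and every admissible
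policy is maximal.

Let $\cC(G)$ be the convex cone generated by the vectors $\e_u+\e_v$ with
$u\sim v$. We need the following easy part of the description in \cite{CMVB}.

\begin{lemma}\label{lem:cone}
If $G$ is non-bipartite, then $\cC(G)$ lies in the closure of $\Ncond(G)$.
\end{lemma}

\begin{proof}
Let $I$ be independent and $y=\ind_I-\ind_{\cE(I)}$. Then $y_u+y_v\le0$ on every
edge. The inequality is strict on some edge, since otherwise, by connectedness,
$y$ would be a proper coloring of $G$ by $\pm1$. So a combination of all the
generators with strictly positive coefficients belongs to $\Ncond(G)$. Such
combinations are dense in $\cC(G)$.
\end{proof}

\section{The Main Results}\label{sec:main}

\subsection{Matching-Stable Graphs}

A graph is \emph{separable of order $k$} if its nodes can be partitioned into $k$
independent sets so that any two nodes in different sets are adjacent. Such a
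graph is non-bipartite exactly when $k\ge3$.

\begin{theorem}\label{thm:graphs}
For a connected non-bipartite graph $G$, the following are equivalent.
\begin{itemize}
\item[(a)] $G$ is separable.
\item[(b)] $G$ is matching-stable.
\item[(c)] Every priority policy on $G$ is maximal.
\item[(d)] The uniform policy on $G$ is maximal.
\item[(e)] Match-the-shortest on $G$ is maximal.
\item[(f)] There are $\eta>0$ and a maximal policy on $G$ that, in every state,
selects each available class with probability at least $\eta$.
\end{itemize}
In particular, the connected matching-stable graphs are exactly the separable
graphs of order at least $3$.
\end{theorem}

The implication (a)$\Rightarrow$(b) is from \cite{MM}. That each of (b), (c), (d)
implies (a) was shown in \cite{MP} for $G\notin\mathscr G_7$.

\subsection{Rivals and Vulnerable Nodes}

Fix a randomized priority policy. For distinct $s,a\in\cE(b)$, write $s\rhd_b a$
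if some order in the support of $\nu_b$ puts $s$ ahead of $a$. For distinct
$u,v,w\in\cE(b)$ we have
\begin{gather}
u\rhd_b v\quad\text{or}\quad v\rhd_b u,\label{eq:P1}\\
u\rhd_b w\quad\Longrightarrow\quad u\rhd_b v\ \text{ or }\ v\rhd_b w.\label{eq:P2}
\end{gather}

\begin{definition}\label{def:rival}
Let $A$ be an independent set. A node $s\in\cS(A)$ is a \emph{rival} of $A$ if it
has a neighbor $b\in\cE(A)$, called a \emph{witness}, such that $s\rhd_b a$ for
all $a\in A\cap\cE(b)$. The set $A$ is \emph{vulnerable} if two of its rivals,
not necessarily distinct, are joined by an odd walk within $\cS(A)$. These terms
apply to a node $a$ by taking $A=\{a\}$.
\end{definition}

Thus $a$ is not vulnerable exactly when each component of $G[\cS(a)]$ that
contains a rival of $a$ is bipartite and has all its rivals on one side.

\subsection{Maximal Priority Policies}

For admissible policies $\Psi$ and $\Phi$, write $\Psi\ll\Phi$ if
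$\Psi_u(v\,|\,q)>0$ always implies $\Phi_u(v\,|\,q)>0$. Write $\Psi\ge\eta\Phi$
if $\Psi_u(v\,|\,q)\ge\eta\,\Phi_u(v\,|\,q)$ for all $u,v,q$. The latter means
that each arrival follows $\Phi$ with probability $\eta$, and follows some
admissible policy otherwise.

\begin{theorem}\label{thm:main}
A randomized priority policy $\Phi$ on a connected non-bipartite graph $G$ is
maximal if and only if no node is vulnerable. More precisely:
\begin{itemize}
\item[(i)] If no node is vulnerable, then every admissible policy $\Psi\ll\Phi$
is maximal.
\item[(ii)] If a node $a$ is vulnerable, then for every $\eta\in(0,1]$ there is a
non-empty open set $\Lambda\subset\Ncond(G)$ with the following property. For
every $\lambda\in\Lambda$ and every admissible $\Psi\ge\eta\Phi$, the queue
process of $(G,\lambda,\Psi)$ is transient, and
$\liminf_{t\to\infty}Q_a(t)/t>0$ with positive probability from any initial
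state.
\end{itemize}
\end{theorem}

Given the relations $\rhd_b$, testing a node takes one pass over the edges to
find its rivals and one breadth-first search. Maximality can therefore be decided
in time $O(|\cV||\cE|)$. Note also that $\Lambda$ does not depend on $\Psi$, so
instability persists even if the other decisions are tuned to $\lambda$.

\subsection{Strategy of the Proof}

The proof has three steps.
\begin{enumerate}
\item If an independent set $A$ is not vulnerable, then a certain linear form has
negative drift as long as all queues of $A$ are occupied. If this holds for every
$A$, then all fluid limits reach zero (Section \ref{sec:fluid}).
\item If a node $a$ is vulnerable, we choose rates that keep the queues along the
odd walk short, and raise $\lambda_a$ to the boundary of the cone of edge flows.
Parity forces the policy to use an edge that no feasible flow can use at that
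boundary point, and the queue at $a$ grows (Section \ref{sec:unstable}).
\item The first step concerns all independent sets and the second only single
nodes. We show that in a connected non-bipartite graph, a vulnerable set forces a
vulnerable node (Section \ref{sec:reduction}).
\end{enumerate}

\section{Fluid Stability}\label{sec:fluid}

Fix a randomized priority policy $\Phi$ and an admissible policy $\Psi\ll\Phi$.
In this section, rivals are defined by $\Phi$, and $\gen$ is the generator of
$(G,\lambda,\Psi)$.

\subsection{A Linear Form for Each Independent Set}

For an independent set $A$, let $\cJ(A)$ be the set of nodes joined to a rival of
$A$ by an even walk within $\cS(A)$. It contains the rivals themselves.
Concatenating walks shows that, if $A$ is not vulnerable, then
\begin{equation}\label{eq:parity}
\text{no odd walk within $\cS(A)$ has both ends in $\cJ(A)$.}
\end{equation}

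\begin{lemma}\label{lem:form}
Suppose that $A$ is not vulnerable. Then $I:=A\cup\cJ(A)$ is independent, and
$y^A:=\ind_I-\ind_{\cE(I)}$ satisfies
\[
\gen f_{y^A}(q)=\bar\lambda_I-\bar\lambda_{\cE(I)}
\qquad\text{whenever $q_a>0$ for all $a\in A$.}
\]
\end{lemma}

\begin{proof}
No edge joins $A$ to $\cS(A)$, and by \eqref{eq:parity} no edge lies in $\cJ(A)$.
So $I$ is independent. Let $q$ be as stated. By \eqref{eq:linear} and
$\Psi\ll\Phi$, it suffices to show that $y^A_u+y^A_v=0$ whenever
$\Phi_u(v\,|\,q)>0$.

This is clear if $u$ or $v$ lies in $I$, so suppose that neither does. Since
$q_v>0$, we have $v\notin\cE(A)$, and so $v\in\cS(A)$. Some order in the support
of $\nu_u$ puts $v$ ahead of all other available classes, and these include
$A\cap\cE(u)$. If $u$ were in $\cE(A)$, then $v$ would be a rival of $A$,
contrary to $v\notin I$. Thus $u,v\in\cS(A)$. If one of them had a neighbor in
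$I$, that neighbor would lie in $\cJ(A)$, and two more steps would put the other
one in $\cJ(A)$. Hence $y^A_u=y^A_v=0$.
\end{proof}

\subsection{Draining of the Fluid Limits}

\begin{proposition}\label{prop:stable}
If no independent set is vulnerable, then $\Psi$ is maximal.
\end{proposition}

\begin{proof}
Let $\lambda\in\Ncond(G)$, and rescale time so that $\bar\lambda=1$. Let
$\delta>0$ be the minimum of $\bar\lambda_{\cE(I)}-\bar\lambda_I$ over the
independent sets, and fix an integer $T\ge1/\delta$. For each $n\ge1$, choose a
state that maximizes $E_q\|X(nT)\|$ among the finitely many $q\in\GG$ with
$\|q\|=n$. Let $X^n$ be the chain started there, all these chains being defined
on one probability space. Define $\bar X^n$ on $[0,T]$ by
$\bar X^n(k/n)=X^n(k)/n$ and linear interpolation. These paths are $1$-Lipschitz,
and $\|\bar X^n(0)\|=1$.

For each independent set $A$, the process
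\[
M^n_A(k):=\langle y^A,X^n(k)-X^n(0)\rangle-\sum_{j<k}\gen f_{y^A}(X^n(j))
\]
is a martingale with increments bounded by $2$. By Azuma's inequality, a union
bound and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:mart}
\frac1n\max_A\max_{k\le nT}|M^n_A(k)|\longrightarrow0 .
\end{equation}
Fix an outcome for which \eqref{eq:mart} holds, and let $x$ be the uniform limit
of a subsequence of $(\bar X^n)$. Then $x$ is Lipschitz and non-negative, and
$x_u(t)x_v(t)=0$ whenever $u\sim v$.

Let $t\in(0,T)$ be a point at which $x$ is differentiable. A coordinate that
vanishes at $t$ has a minimum there, so its derivative is zero. In particular,
$\frac{d}{dt}\|x(t)\|=0$ if $x(t)=0$. Otherwise the support $A$ of $x(t)$ is an
independent set. For small $\theta>0$ and all large $n$ in the subsequence, all
queues of $A$ are occupied in $X^n(k)$ for
$\lfloor nt\rfloor\le k\le n(t+\theta)$. Lemma \ref{lem:form} and \eqref{eq:mart}
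give $\langle y^A,x(t+\theta)-x(t)\rangle\le-\delta\theta$. As $y^A=1$ on $A$ and
$\dot x(t)=0$ outside $A$,
\[
\frac{d}{dt}\|x(t)\|=\sum_{a\in A}\dot x_a(t)
=\langle y^A,\dot x(t)\rangle\le-\delta .
\]
Since $\|x(0)\|=1$ and $T\ge1/\delta$, it follows that $x(T)=0$. By the
Arzel\`a--Ascoli theorem, $\bar X^n(T)\to0$ almost surely. Since
$\|\bar X^n(T)\|\le1+T$, the convergence also holds in mean. By the choice of the
initial states, there is $n_0\ge1$ such that
\begin{equation}\label{eq:halve}
E_q\bigl\|X(T\|q\|)\bigr\|\le\|q\|/2\qquad\text{whenever }\|q\|\ge n_0 .
\end{equation}

Put $\sigma_0=0$ and $\sigma_{j+1}=\sigma_j+T\|X(\sigma_j)\|$, and let $J$ be the
first $j$ with $\|X(\sigma_j)\|<n_0$. By \eqref{eq:halve} and the strong Markov
property, $E_q[\|X(\sigma_j)\|;\,j<J]\le2^{-j}\|q\|$. Summing over $j$, the mean
time to reach the finite set $\{\|\cdot\|<n_0\}$ from $q$ is at most $2T\|q\|$.
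As jumps are bounded, the mean return time to this set is finite from each of its
points. The irreducible chain $X$ is therefore positive recurrent.
\end{proof}

\section{Instability Along an Odd Excursion}\label{sec:unstable}

An \emph{odd excursion} from a node $a$ is a closed walk
\begin{equation}\label{eq:excursion}
a,\ b,\ w_1,\dots,w_{2m},\ b',\ a,\qquad m\ge1,\quad w_1,\dots,w_{2m}\in\cS(a).
\end{equation}
Nodes may repeat, $b=b'$ is allowed, and the walk may have chords. Fix such a
walk, whose existence makes $G$ non-bipartite, and put
\[
s:=w_1,\quad s':=w_{2m},\quad B:=\{b,b'\},\quad W:=\{w_1,\dots,w_{2m}\},
\]
\[
\GG_a:=\Bigl\{q\in\GG:\ q_a>\sum_{v\ne a}q_v\Bigr\}.
\]
For $\eta\in(0,1]$, call an admissible policy $\Psi$ \emph{$\eta$-diverting} if,
for all $q\in\GG_a$,
\begin{equation}\label{eq:divert}
q_s>0\ \Rightarrow\ \Psi_b(a\,|\,q)\le1-\eta,
\qquad
q_{s'}>0\ \Rightarrow\ \Psi_{b'}(a\,|\,q)\le1-\eta .
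\end{equation}
Nothing is assumed about its other decisions. For example, \MS\ is $1$-diverting,
because $q_s,q_{s'}<q_a$ on $\GG_a$.

\begin{proposition}\label{prop:unstable}
For every $\eta\in(0,1]$ there is a non-empty open set $\Lambda\subset\Ncond(G)$
such that, for every $\lambda\in\Lambda$ and every $\eta$-diverting policy
$\Psi$, the queue process of $(G,\lambda,\Psi)$ is transient. Moreover,
$\liminf_{t\to\infty}Q_a(t)/t>0$ with positive probability from any initial
state.
\end{proposition}

The proposition rests on the following Lyapunov function.

\begin{lemma}\label{lem:lyap}
For every $\eta\in(0,1]$ there are $\lambda^*\in\cC(G)$, $c>0$ and
$F:\GG\to\mathbb R$ such that:
\begin{itemize}
\item[(i)] $|F(q)-F(q')|$ is bounded over all $q,q'\in\GG$ with $\|q-q'\|=1$;
\item[(ii)] $F(q)\le q_a-\sum_{v\ne a}q_v$ on $\GG$, and $F(n\e_a)\to\infty$ as
$n\to\infty$;
\item[(iii)] with rates $\lambda^*$ and any $\eta$-diverting policy,
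$\gen F\ge c$ on $\GG_a$.
\end{itemize}
\end{lemma}

\subsection{Graphs Covered by the Excursion}

\begin{proof}[Proof of Lemma \ref{lem:lyap} when $\cV=\{a\}\cup B\cup W$]
\emph{Step 1: the rates.} For $w\in W$, let $d(w)$ be one plus the distance from
$w$ to $\{s,s'\}$ in the connected graph $G[W]$. Give each $w\in W$ a parent
$p(w)\sim w$, as follows. Let $p(s)=b$, and let $p(s')=b'$ if $s'\ne s$. If
$d(w)\ge2$, let $p(w)$ be a neighbor in $W$ with $d(p(w))=d(w)-1$. Put
$\epsilon:=\eta/(4|W|)$ and
\[
\lambda^0:=\sum_{v\in B}(\e_a+\e_v)
+\sum_{w\in W}\epsilon^{d(w)}\bigl(\e_w+\e_{p(w)}\bigr)\in\cC(G).
\]
The cone $\cC(G)$ is closed, and its points satisfy $x_a\le\sum_{v\ne a}x_v$. So
there is a largest $t\ge0$ with $\lambda^0+t\e_a\in\cC(G)$. Let $\lambda^*$ be
the corresponding point. All its coordinates are positive, and since
$|W|\epsilon\le1$,
\begin{equation}\label{eq:rates}
\lambda^*_w\le2\epsilon^{d(w)},\qquad
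\lambda^*_{p(w)}\ge\epsilon^{d(w)-1},\qquad w\in W.
\end{equation}
Being finitely generated, $\cC(G)$ is an intersection of finitely many
half-spaces $\{x:\langle y,x\rangle\le0\}$. By the maximality of $t$, one of them
is tight at $\lambda^*$ and has $y_a>0$. After scaling,
\begin{equation}\label{eq:dual}
y_a=1,\qquad\langle y,\lambda^*\rangle=0,\qquad
y_u+y_v\le0\ \text{ whenever }u\sim v .
\end{equation}
From now on the rates are $\lambda^*$, the policy $\Psi$ is $\eta$-diverting, and
all drift inequalities are asserted on $\GG_a$. In those states the queues of $B$
are empty.

\emph{Step 2: a wasteful edge.} Summing the last inequality of \eqref{eq:dual}
over the edges $ab$, $w_1w_2$, $w_3w_4,\dots,w_{2m-1}w_{2m}$, $b'a$ gives
\[
y_b+\sum_{i=1}^{2m}y_{w_i}+y_{b'}\le-2 .
\]
The left side is also the sum of $y_u+y_v$ over the other steps of the excursion,
namely $bw_1$, the steps $w_{2i}w_{2i+1}$ with $1\le i<m$, and $w_{2m}b'$. So
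there is an edge $u_0v_0$ with $\gamma:=-(y_{u_0}+y_{v_0})>0$, where $(u_0,v_0)$
is $(b,s)$, or $(b',s')$, or a pair of nodes of $W$. In each case $v_0\in W$.

Let $h_0(q)$ be the indicator that $W$ holds no item. Let $h_1(q)$ be the
indicator that $W$ holds exactly one item, and that its class is $v_0$. If
$h_1(q)=1$, the only occupied queues are $a$ and $v_0$. Then
$\Psi_{u_0}(v_0\,|\,q)\ge\eta$, by \eqref{eq:divert} if $u_0\in B$, and because
$u_0\not\sim a$ if $u_0\in W$. Hence \eqref{eq:linear} and \eqref{eq:dual} give
\begin{equation}\label{eq:d1}
\gen f_y\ge\kappa h_1,\qquad\kappa:=\eta\gamma\lambda^*_{u_0}>0 .
\end{equation}
If $h_0(q)=1$, an arrival of class $v_0$ has no available class and waits. Also,
$h_1$ can decrease only when it equals $1$. Therefore
\begin{equation}\label{eq:d2}
\gen h_1\ge\lambda^*_{v_0}h_0-\bar\lambda^*h_1 .
\end{equation}

\emph{Step 3: the queues of $W$.} Let
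$L(q):=\sum_{w\in W}\epsilon^{1-d(w)}q_w$. By \eqref{eq:rates}, upward jumps
contribute at most $2|W|\epsilon=\eta/2$ to $\gen L$. If $W$ holds an item,
choose an occupied $w\in W$ with $d(w)$ minimal. An arrival of class $p(w)$ is
then matched. With probability at least $\eta$, its partner is not of class $a$:
this follows from \eqref{eq:divert} if $d(w)=1$, and from $p(w)\not\sim a$
otherwise. In that event the partner lies in $W$, so by the choice of $w$ the
value of $L$ falls by at least $\epsilon^{1-d(w)}$. By \eqref{eq:rates}, these
jumps contribute at most $-\eta$. Thus
\begin{equation}\label{eq:d3}
\gen L\le-\eta/2+\eta h_0 .
\end{equation}
For $N>0$, let $\phi(x):=\sqrt{x^2+N^2}$. On $[0,\infty)$ we have
$0\le\phi'\le1$, $\phi'(0)=0$ and $\phi''\le1/N$. The jumps of $L$ are bounded by
$\ell:=\max_{w\in W}\epsilon^{1-d(w)}$. By Taylor's formula,
\begin{equation}\label{eq:d4}
\gen(\phi\circ L)\le\phi'(L)\,\gen L+\frac{\bar\lambda^*\ell^2}{2N}
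\le\frac{\bar\lambda^*\ell^2}{2N}.
\end{equation}
The second inequality holds because, by \eqref{eq:d3}, either $L=0$ or
$\gen L<0$.

\emph{Step 4: the function $F$.} Put $\alpha:=\kappa/\bar\lambda^*$,
$\beta:=\alpha\lambda^*_{v_0}/\eta$ and $\Gamma:=1+\max_{w\in W}|y_w|$, and
define
\[
F:=f_y+\alpha(h_1-1)-\beta L-\Gamma\,\phi\circ L .
\]
When \eqref{eq:d1}--\eqref{eq:d4} are combined, the terms in $h_0$ and $h_1$
cancel, leaving
\[
\gen F\ge\frac{\beta\eta}{2}-\frac{\Gamma\bar\lambda^*\ell^2}{2N}.
\]
None of these constants depends on $\Psi$, so (iii) holds with $c=\beta\eta/4$
once $N$ is large enough. Each term of $F$ has bounded jumps, which gives (i).
Finally, $y_v\le-1$ for $v\in B$ by \eqref{eq:dual}, and
$\phi(L)\ge L\ge\sum_{w\in W}q_w$. With the choice of $\Gamma$, this gives the
upper bound in (ii). Also $F(n\e_a)=n-\alpha-\Gamma N\to\infty$.
\end{proof}

\subsection{Adding the Remaining Nodes}

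\begin{proof}[Proof of Lemma \ref{lem:lyap} in general]
Let $\breve\cV:=\{a\}\cup B\cup W$, $\breve G:=G[\breve\cV]$ and
$Z:=\cV\setminus\breve\cV$. The case already proved gives $\lambda^*$, $c$ and a
function $\breve F$ for $\breve G$. Extend $\lambda^*$ by zero on $Z$, which
yields a point of $\cC(G)$. Let $K\ge1$ bound the jumps of $\breve F$, and set
\[
F(q):=\breve F(q_{\breve\cV})-K\sum_{z\in Z}q_z .
\]
Properties (i) and (ii) are immediate.

For (iii), fix an $\eta$-diverting policy $\Psi$ on $G$ and a state $q\in\GG_a$.
Note that $a$ also holds a strict majority of the items in $q_{\breve\cV}$.
Define an admissible policy $\breve\Psi$ on $\breve G$ as follows. In state
$q_{\breve\cV}$, an arrival does what it would do under $\Psi$ in state $q$, with
one exception: when $\Psi$ selects a class of $Z$, the arrival follows \MS\ in
$\breve G$ instead, and waits if no class of $\breve\cV$ is available. In all
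other states $\breve\Psi$ is \MS.

The substitution never sends $b$ to $a$ when $q_s>0$, nor $b'$ to $a$ when
$q_{s'}>0$. So $\breve\Psi$ is $\eta$-diverting. It replaces a jump of $F$ equal
to $+K$ by a jump of $\breve F$ that is at most $K$, and all other jumps agree.
The classes of $Z$ have rate zero. Hence, with $\breve\gen$ the generator of
$(\breve G,\lambda^*,\breve\Psi)$, we obtain
$\gen F(q)\ge\breve\gen\breve F(q_{\breve\cV})\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unstable}]
Take $\lambda^*$, $c$ and $F$ from Lemma \ref{lem:lyap}, let $K$ bound the jumps
of $F$, and put
\[
\Lambda:=\{\lambda\in\Ncond(G):\ \|\lambda-\lambda^*\|<c/(2K)\}.
\]
This set is open, and it is non-empty by Lemma \ref{lem:cone}. Fix
$\lambda\in\Lambda$ and an $\eta$-diverting policy. By \eqref{eq:gen},
$\gen F(q)$ is linear in the rates, with coefficients bounded by $K$. So
$\gen F\ge c/2$ on $\GG_a$ for the rates $\lambda$. Put $c':=c/(2\bar\lambda)$
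and
\[
M(k):=F(X(k))-F(X(0))-\frac1{\bar\lambda}\sum_{j<k}\gen F(X(j)).
\]
This is a martingale with increments bounded by $2K$. For $r>0$ and any initial
state, Azuma's inequality gives
\[
P\bigl(M(k)\le-r-c'k/2\text{ for some }k\ge1\bigr)
\le e^{-rc'/(8K^2)}\sum_{k\ge1}e^{-(c')^2k/(32K^2)} .
\]
Choose $r$ so that this is less than $1/2$, and start from a state
$n\e_a\in\GG_a$ with $F(n\e_a)\ge r$. Outside the displayed event, if
$X(0),\dots,X(k-1)\in\GG_a$, then
\[
F(X(k))\ge r+c'k+M(k)>c'k/2 .
\]
By Lemma \ref{lem:lyap}(ii), this implies $X(k)\in\GG_a$ and $X_a(k)>c'k/2$. By
induction, with probability at least $1/2$ we have $X_a(k)>c'k/2$ for all $k$.
The proposition follows from irreducibility and the strong law of large numbers
for the arrival process.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

\subsection{From Independent Sets to Single Nodes}\label{sec:reduction}

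\begin{lemma}\label{lem:reduction}
Let $G$ be connected and non-bipartite, and fix a randomized priority policy. If
no node is vulnerable, then no independent set is vulnerable.
\end{lemma}

\begin{proof}
Suppose that no node is vulnerable but that the independent set $A$ is. Let
$s,s'$ be rivals of $A$, with witnesses $b,b'$, and let $\omega$ be an odd walk
from $s$ to $s'$ within $\cS(A)$. Choose $a\in A\cap\cE(b)$ and
$a'\in A\cap\cE(b')$. Then $s\rhd_b a$ and $s'\rhd_{b'}a'$, so $s$ is a rival of
$a$ and $s'$ is a rival of $a'$. The walk $\omega$ lies within
$S:=\cS(a)\cap\cS(a')$. We shall move from $a$ towards $a'$, two steps at a time,
until we meet a vulnerable node.

\emph{Step 1: the positions of $a$ and $a'$.} If $b'\sim a$, then
$s'\rhd_{b'}a$, and $a$ is vulnerable. So $b'\not\sim a$, and likewise
$b\not\sim a'$. In particular $a\ne a'$, and $a\not\sim a'$ because $A$ is
independent. Thus $\omega$ followed by $b',a'$ is an odd walk within $\cS(a)$
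from the rival $s$ to $a'$. As $a$ is not vulnerable, we conclude that
\begin{equation}\label{eq:H}
\begin{gathered}
\text{the component $H$ of $a'$ in $G[\cS(a)]$ is bipartite and contains $s$,}\\
\text{and no rival of $a$ lies on the same side of $H$ as $a'$.}
\end{gathered}
\end{equation}
Symmetrically, the component $H'$ of $a$ in $G[\cS(a')]$ is bipartite, and no
rival of $a'$ lies on the same side of $H'$ as $a$. In particular, neither of
$a,a'$ is a rival of the other. By \eqref{eq:P1}, they have no common neighbor.

\emph{Step 2: an even crossing.} Since $G$ is connected and non-bipartite, there
is an even walk from $b\in\cE(a)$ to $b'\in\cE(a')$. Cut it into pieces at all
its visits to the disjoint sets $\cE(a)$ and $\cE(a')$. A piece with both ends in
$\cE(a)$ avoids $\cE(a')$, and therefore also $a'$. It thus lies in $H'$, and it
is even because both its ends are adjacent to $a$. In the same way, pieces with
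both ends in $\cE(a')$ are even. The number of remaining pieces is odd and their
total length is even, so one of them is even. That piece cannot visit $a$, since
both adjacent terms of the piece would then lie in $\cE(a)$, and similarly it
cannot visit $a'$. Reversing it if necessary, we obtain a walk
\begin{equation}\label{eq:crossing}
u,\ z_0,\dots,z_{2r},\ u',\qquad
r\ge0,\quad u\in\cE(a),\quad u'\in\cE(a'),\quad z_0,\dots,z_{2r}\in S .
\end{equation}
Choose a walk of this form with $r$ minimal. It has the following properties.
\begin{itemize}
\item[(C1)] \emph{For even $j$, the node $z_j$ is a rival of neither $a$ nor
$a'$.} Indeed, it lies on the side of $a'$ in $H$, and on the side of $a$ in
$H'$.
\item[(C2)] \emph{The walk $\omega$ lies within $\cS(z_j)$ for every $j$.} The
nodes $z_0$ and $s$ are on opposite sides of $H$, by \eqref{eq:H}. They are on
the same side of $H'$, because of the walk $z_0,u,a,b,s$. A walk from $z_0$ to
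$s$ within $S$ would thus be both odd and even. So $\omega$ and the $z_j$ lie in
different components of $G[S]$.
\item[(C3)] \emph{The nodes $z_0,\dots,z_{2r}$ form an induced path.} Every walk
from $z_0$ to $z_{2r}$ within $S$ lies in $H$, and so is even. By the minimality
of $r$, ours is a shortest one.
\item[(C4)] \emph{For even $j<2r$, the node $z_j$ has no neighbor in $\cE(a')$.
For even $j>0$, it has no neighbor in $\cE(a)$.} Otherwise \eqref{eq:crossing}
could be shortened.
\end{itemize}

\emph{Step 3: the two ends.} We claim that $s\in\cJ(z_0)$. By (C1) and
\eqref{eq:P1} we have $a\rhd_u z_0$, so $a$ is a rival of $z_0$. If
$b\not\sim z_0$, then by (C2) the even walk $a,b,s$ lies within $\cS(z_0)$, and
the claim follows. If $b\sim z_0$, then $z_0\rhd_b a$ is excluded by (C1). Since
$s\rhd_b a$, property \eqref{eq:P2} gives $s\rhd_b z_0$. By (C2), $s$ is then
itself a rival of $z_0$. This proves the claim, and by symmetry
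$s'\in\cJ(z_{2r})$.

\emph{Step 4: moving along the crossing.} Let $j<2r$ be even, and suppose that
$s\in\cJ(z_j)$. Follow $\omega$ from $s$ to $s'$, and continue through
\[
b',\ a',\ u',\ z_{2r},\dots,z_{j+2}.
\]
This walk is odd, and by (C2)--(C4) it lies within $\cS(z_j)$. By
\eqref{eq:parity}, $z_{j+2}$ is not a rival of $z_j$. Applying \eqref{eq:P1} at
the common neighbor $z_{j+1}$, we see that $z_j$ is a rival of $z_{j+2}$. The
walk
\[
z_j,\dots,z_0,\ u,\ a,\ b,\ s
\]
is even, and by (C2)--(C4) it lies within $\cS(z_{j+2})$. So
$s\in\cJ(z_{j+2})$.

By induction, both $s$ and $s'$ belong to $\cJ(z_{2r})$. They are joined by the
odd walk $\omega$, which lies within $\cS(z_{2r})$ by (C2). This contradicts
\eqref{eq:parity} for the node $z_{2r}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part (i) follows from Lemma \ref{lem:reduction} and Proposition
\ref{prop:stable}.

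For (ii), let $a$ be vulnerable. An odd walk between two rivals $s,s'$, together
with their witnesses $b,b'$, gives an odd excursion \eqref{eq:excursion} with
$s\rhd_b a$ and $s'\rhd_{b'}a$. Let $\rho>0$ be the smaller of the
$\nu_b$-probability that $s$ precedes $a$ and the $\nu_{b'}$-probability that
$s'$ precedes $a$. If $q_s>0$ and $\Psi\ge\eta\Phi$, then
\[
1-\Psi_b(a\,|\,q)=\sum_{v\ne a}\Psi_b(v\,|\,q)
\ge\eta\sum_{v\ne a}\Phi_b(v\,|\,q)\ge\eta\rho .
\]
The same holds for $b'$ and $s'$. So every such $\Psi$ is $\eta\rho$-diverting,
and Proposition \ref{prop:unstable} applies. Taking $\Psi=\Phi$ in (i) and (ii)
gives the first assertion of the theorem. \qed

\subsection{Proof of Theorem \ref{thm:graphs}}

If $G$ is separable, then no set $\cS(a)$ contains an edge, so no node is
vulnerable under \Unif. Every admissible $\Psi$ satisfies $\Psi\ll\Unif$, and
Theorem \ref{thm:main}(i) gives (b). Clearly (b) implies (c), (d) and (e), and
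(d) implies (f).

Now suppose that $G$ is not separable. We first find an odd excursion. If $G$ has
no triangle, a shortest odd cycle is induced and has length at least $5$, so it
is an odd excursion from any of its nodes. If $G$ has a triangle, we use Olariu's
theorem \cite{Ola}: a connected graph with no induced pendant graph is
triangle-free or complete multipartite (see also \cite[Lemma 3]{MP}). So $G$
induces a triangle $b,s,s'$ together with a node $a$ adjacent to $b$ only, and
$a,b,s,s',b,a$ is an odd excursion.

Fix an odd excursion from a node $a$. A priority policy in which all neighbors of
$a$ rank $a$ last is $1$-diverting, and so is \MS. A policy that gives each
available class probability at least $\eta$ is $\eta$-diverting, and \Unif\ is
such a policy with $\eta=1/|\cV|$. By Proposition \ref{prop:unstable}, none of
these policies is maximal. Hence (b)--(f) all fail.

The last assertion follows because $\Ncond(G)$ is empty when $G$ is bipartite.
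\qed

\section{Priority Policies on Particular Graphs}\label{sec:examples}

\subsection{The Pendant Graph and the Odd Cycles}

\begin{example}
Take the triangle $1,2,3$ with a node $4$ attached to $3$. Only $\cS(4)=\{1,2\}$
contains an edge. So a randomized priority policy fails to be maximal exactly
when $1\rhd_3 4$ and $2\rhd_3 4$. The orders $(1,4,2)$ and $(2,4,1)$ at node $3$
are thus both maximal, while no proper mixture of the two is.
\end{example}

On an odd cycle, the clockwise rule is maximal by \cite{KQYY}. Theorem
\ref{thm:main} shows that, up to reflection, it is the only such rule.

\begin{corollary}
On a cycle of odd length $n\ge5$, exactly two randomized priority policies are
maximal: all nodes always prefer their clockwise neighbor, or all nodes always
prefer their counterclockwise neighbor.
\end{corollary}

\begin{proof}
Label the nodes by $\mathbb Z/n\mathbb Z$. Let $P^+:=\{j:j+1\rhd_j j-1\}$ and
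$P^-:=\{j:j-1\rhd_j j+1\}$. These sets cover the cycle, and the two stated
policies are those for which one of them is empty. The set $\cS(i)$ induces a
path of odd length, and only its ends $i+2$ and $i-2$ can be rivals of $i$. So
$i$ is vulnerable exactly when $i-1\in P^-$ and $i+1\in P^+$. This never happens
for the two stated policies. Conversely, if no node is vulnerable, then
$j\in P^-$ implies $j+2\in P^-\setminus P^+$. Since $n$ is odd,
$P^-\ne\emptyset$ then forces $P^+=\emptyset$.
\end{proof}

\subsection{Existence of a Maximal Priority Policy}

Maximal priority policies also exist on some dense non-separable graphs.

\begin{example}
Let $G$ be the complement of the cycle on $\mathbb Z/n\mathbb Z$, with $n\ge5$.
This graph is connected and non-bipartite. Let each node $b$ use the order
$b+2,b+3,\dots,b+n-2$. The set $\cS(a)=\{a-1,a+1\}$ induces a single edge. Every
common neighbor of $a$ and $a+1$ prefers $a$, so $a+1$ is not a rival of $a$. No
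node is vulnerable, and the policy is maximal.
\end{example}

Such graphs are nevertheless rare. A \emph{bowtie} is the graph formed by two
triangles that share exactly one node.

\begin{corollary}\label{cor:none}
Suppose that a connected graph $G$ induces a bowtie, or contains two disjoint odd
cycles with no edge between them. Then no randomized priority policy on $G$ is
maximal. In particular, the proportion of graphs on $n$ labeled nodes that are
connected, are non-bipartite, and have no maximal randomized priority policy
tends to $1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Let $b$ be the center of an induced bowtie, and fix an order in the support of
$\nu_b$. Let $a$ be the last of the other four nodes in this order. The two of
them that are not in the triangle of $a$ are adjacent rivals of $a$. So $a$ is
vulnerable.

In the second case, let $x_0,\dots,x_r$ be a shortest path from one cycle $C$ to
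the other cycle $C'$, so that $r\ge2$. Then $C$ lies within $\cS(x_2)$, while
$x_2,\dots,x_r$ and $C'$ lie within $\cS(x_0)$. By \eqref{eq:P1} at $x_1$, one of
$x_0,x_2$ is a rival of the other. In either case some node $a$ has a rival in a
non-bipartite component of $G[\cS(a)]$, and is therefore vulnerable.

Finally, a uniform random graph on $n$ nodes is connected with probability
tending to $1$. Each of $\lfloor n/5\rfloor$ disjoint sets of five nodes induces
a bowtie independently, with a fixed positive probability.
\end{proof}

\section{Summary and Future Research}\label{sec:summary}

We have shown that the matching-stable graphs are exactly the separable graphs of
order at least $3$, and that a parity test at each node decides whether a
randomized priority policy is maximal. Three questions remain.

\paragraph{Designing priorities.}
Theorem \ref{thm:main} tests a given policy, and Corollary \ref{cor:none} gives
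two obstructions to the existence of a maximal one. We do not know a structural
description of the graphs that have a maximal priority policy, nor whether they
can be recognized in polynomial time.

\paragraph{Queue lengths.}
The proof of Proposition \ref{prop:stable} gives no explicit bound on the mean
queue length in terms of the slack $\delta$ in \Ncond. For their policy, the
authors of \cite{KQYY} obtain a bound that is inversely proportional to a related
slack parameter. It is natural to ask whether every maximal priority policy
satisfies a bound of order $1/\delta$.

\paragraph{Fixed arrival rates.}
On a non-separable graph, the rates for which all admissible policies are stable
miss a non-empty open subset of $\Ncond(G)$. Our results do not describe this set
of rates exactly.

\end{document}
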